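\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{open}{Open Problem}
\newcounter{ctrclaim}[lemma]
\newcommand{\clm}[1]{\medskip\refstepcounter{ctrclaim}\noindent{\em Claim \thectrclaim. #1}\par\smallskip\noindent}

\title{Recolouring Degenerate Graphs:\\ Some Vertex Must Change Colour Many Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study how often a vertex must change colour when one $k$-colouring of a $d$-degenerate graph is transformed into another, one vertex at a time.
A transformation exists whenever $k\geq d+2$.
Bousquet and Perarnau [EJC, 2016] showed that $d+1$ recolourings per vertex suffice if $k\geq 2d+2$, so that the reconfiguration graph has linear diameter.
Bartier, Bousquet and Heinrich [DM, 2021] obtained a constant bound per vertex for graphs of treewidth~$2$ and $k=5$.
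Bartier et~al.\ [SIDMA, 2023] conjectured that the diameter is linear for all $k\geq d+3$.
We prove that the per-vertex form of this conjecture is false, and that it stays false with any constant number of extra colours.
More precisely, if $d+2\leq k\leq d+(d/2000)^{1/9}$, then for every~$M$ there is a $d$-degenerate graph with two $k$-colourings such that every transformation between them recolours some vertex more than~$M$ times.
Hence the number of extra colours needed for a bound per vertex grows polynomially with~$d$.
The conjecture on the diameter itself remains open.
\end{abstract}

\section{Introduction}\label{s-intro}

A {\em $k$-colouring} of a graph~$G$ gives each vertex a colour from $[k]=\{1,\ldots,k\}$ so that adjacent vertices get different colours.
A {\em move} changes the colour of one vertex, and a {\em recolouring sequence} is a sequence of moves that passes only through $k$-colourings.
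These sequences are the walks in the {\em reconfiguration graph}~$R_k(G)$.

Short recolouring sequences are usually found by exploiting degeneracy; a graph is {\em $d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most~$d$.
For example, Bonamy, Dabrowski, Feghali, Johnson and Paulusma~\cite{BDFJP} find paths in~$R_{\Delta+1}(G)$ in quadratic time, for graphs of fixed maximum degree~$\Delta$, by splitting off an independent set that leaves a $(\Delta-2)$-degenerate graph.
If~$G$ is $d$-degenerate, then~$R_k(G)$ is connected for every $k\geq d+2$~\cite{CHJ08,DFFV06}.
Cereceda~\cite{Ce07} conjectured that its diameter is then~$O(n^2)$, where~$n$ is the number of vertices.
One more colour is conjectured to make a large difference.

\begin{conjecture}[\cite{BBFHMP}]\label{c-linear}
If $k\geq d+3$, then the diameter of~$R_k(G)$ is~$O(n)$ for every $d$-degenerate graph~$G$ on~$n$ vertices.
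\end{conjecture}

Earlier, Bartier, Bousquet and Heinrich~\cite{BBH21} had asked whether this holds with~$3$ replaced by some absolute constant.

\medskip
\noindent
{\bf Research Question.}
The standard way to prove a linear bound is to establish the stronger statement that no vertex needs more than a constant number of moves.
Let $\rho(d,k)$ be the least~$M$ such that any two $k$-colourings of any $d$-degenerate graph are joined by a sequence that recolours each vertex at most~$M$ times.
We set $\rho(d,k)=\infty$ if there is no such~$M$.
The per-vertex form of the question in~\cite{BBH21} reads as follows; the case $a=3$ corresponds to Conjecture~\ref{c-linear}.

\medskip
\noindent
{\em Is there a constant~$a$ such that $\rho(d,d+a)$ is finite for every~$d$?}

\subsection{Known Upper Bounds}

The general linear bound of Bousquet and Perarnau is a bound per vertex.

\begin{theorem}[\cite{BP16}]\label{t-bp}
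If $k\geq 2d+2$, then $\rho(d,k)\leq d+1$.
\end{theorem}

\noindent
So is the following special case of Conjecture~\ref{c-linear}.

\begin{theorem}[\cite{BBH21}]\label{t-bbh}
There is a constant~$M$ such that any two $5$-colourings of a graph of treewidth at most~$2$ are joined by a sequence that recolours each vertex at most~$M$ times.
\end{theorem}

\noindent
{\bf Special Graph Classes.}
Bartier et~al.~\cite{BBFHMP} proved Conjecture~\ref{c-linear} for planar graphs of girth at least~$6$, again by bounding the number of moves of each vertex.
They did the same for planar graphs with lists of size~$11$.
Wang and Lu~\cite{WL25} used this approach with $2d+1$ colours for $d$-degenerate chordal graphs and for graphs of treewidth~$d$.

\medskip
\noindent
{\bf Fewer Colours.}
Bousquet and Heinrich~\cite{BH22} showed that the diameter is~$O(n^{d+1})$ for $k\geq d+2$ and~$O(n^2)$ for $k\geq 3(d+1)/2$.
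Suppose that~$G$ consists of~$t$ independent layers and each vertex has at most~$d$ neighbours in earlier layers.
Extending a result of Feghali~\cite{Fe21}, Zheng and Lu~\cite{ZL26} showed that any prescribed $k-d-1$ colours can then be eliminated with $O(t^{\lfloor d/(k-d-1)\rfloor})$ moves per vertex.

\subsection{Known Lower Bounds}

For $k=d+2$ the diameter can be quadratic, even for chordal graphs~\cite{BJLPP14}, so $\rho(d,d+2)=\infty$ for $d\geq 1$.
These examples are rigid in a way that one further colour destroys.
For $k\geq d+3$, the authors of~\cite{BBH21} remark that no non-trivial lower bound on the diameter is known.
We are not aware of any earlier pair $(d,k)$ with $k\geq d+3$ for which $\rho(d,k)$ was shown to be infinite.
There are strong lower bounds for dynamic colouring~\cite{Barba}, but they use an adversary that reacts to the algorithm, whereas a recolouring sequence may be planned with full knowledge of the instance.

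\subsection{Our Results}

We answer the research question in the negative.

\begin{theorem}\label{t-main}
If $a\geq 2$ and $d\geq 2000a^9$, then $\rho(d,d+a)=\infty$.
\end{theorem}

\noindent
Theorems~\ref{t-bp} and~\ref{t-main} determine the threshold up to a power.

\begin{corollary}\label{c-threshold}
For $d\geq 1$, the least~$a$ for which $\rho(d,d+a)$ is finite satisfies $(d/2000)^{1/9}<a\leq d+2$.
\end{corollary}

In particular, Theorem~\ref{t-bbh} does not extend to $d$-degenerate graphs with $d+O(1)$ colours.
Our proof also shows that, in the same range of parameters, the dependence on~$t$ cannot be removed from the per-vertex bound of Zheng and Lu.

Theorem~\ref{t-main} falls short of refuting Conjecture~\ref{c-linear}, and it does not settle Cereceda's conjecture.
The vertices that move often depend on the sequence and may form a tiny fraction of the graph.
The theorem does show that a proof of Conjecture~\ref{c-linear} has to average over the vertices.

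In Section~\ref{s-graph} we define the graphs and pass to an infinite limit.
The construction repeatedly gives every small set a common neighbour, in the spirit of Zykov's graphs~\cite{Zy49}.
In Section~\ref{s-words} we use Ramsey's Theorem to describe the behaviour of a vertex by a word that can be scheduled at will.
This step is modelled on the reduction to order-invariant algorithms in distributed computing~\cite{NS95}.
In Section~\ref{s-lasting} we show that many lasting changes of colour occur, and in Section~\ref{s-routing} we link them into paths.
In Section~\ref{s-amplify} we use these paths to turn vertices that oscillate between two colours into a vertex that oscillates more often, which gives a contradiction.
Section~\ref{s-future} lists open problems.

We use the theorems of K\H{o}nig, Menger, Ramsey and Tur\'an, and K\H{o}nig's Infinity Lemma, in their textbook forms~\cite{Di}.
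We also use Mader's theorem~\cite{Ma72} that every graph of average degree at least~$4q$ has a $q$-connected subgraph.

\section{The Graphs and Their Limit}\label{s-graph}

From now on we fix $a\geq 2$, $d\geq 2000a^9$ and $k=d+a$.
We define graphs $G_0\subset G_1\subset\cdots$ together with a $k$-colouring~$\alpha$.

The graph~$G_0$ consists of isolated vertices $z_1,\ldots,z_k$, called {\em anchors}, with $\alpha(z_c)=c$.
We obtain~$G_{\ell+1}$ from~$G_\ell$ as follows.
For every set $P\subseteq V(G_\ell)$ with $|P|\leq d$ and every colour $c\notin\alpha(P)$, we add a new vertex~$v$ with $\alpha(v)=c$ and join it to the vertices of~$P$.
We call~$v$ a {\em child} of~$P$.
As $k>d$, every such set~$P$ has a child.
Each~$G_\ell$ is finite.
It is $d$-degenerate, since in any subgraph a vertex that was added last has degree at most~$d$.
Let~$G_\infty$ be the union of these graphs.

\begin{theorem}\label{t-anchor}
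For every~$M$ there is an~$N$ with the following property.
Every recolouring sequence of~$G_N$ that starts at~$\alpha$ and moves an anchor recolours some vertex more than~$M$ times.
\end{theorem}

Theorem~\ref{t-main} follows by taking the second colouring to be~$\alpha$ composed with a cyclic permutation of~$[k]$.
The rest of the paper, up to Section~\ref{s-future}, proves Theorem~\ref{t-anchor} by contradiction.
So we fix an~$M$ for which it fails.

Call a recolouring sequence of~$G_N$ {\em cheap} if it starts at~$\alpha$, moves an anchor and recolours each vertex at most~$M$ times.
For every~$N$ the set of cheap sequences of~$G_N$ is finite and non-empty.
Deleting the moves of the vertices outside~$G_N$ from a cheap sequence of~$G_{N+1}$ gives a cheap sequence of~$G_N$.
By the Infinity Lemma we can choose one cheap sequence for every~$N$ so that each is the restriction of the next.
Their union is a linearly ordered set of moves of vertices of~$G_\infty$, in which each vertex moves at most~$M$ times.

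A {\em time} is an initial segment of this order, and times are ordered by inclusion.
The moves {\em between} two times $x<y$ are those in $y\setminus x$.
At time~$x$, a vertex~$v$ has the colour given by its last move in~$x$, or colour~$\alpha(v)$ if it has no move in~$x$.
This is a proper colouring of~$G_\infty$, because its restriction to each~$G_N$ occurs in the chosen sequence of~$G_N$.

Let~$\mu_\ell$ be the first move of a vertex of~$G_\ell$, and let~$\tau_\ell$ be the time consisting of all moves that precede~$\mu_\ell$.
No vertex of~$G_\ell$ has moved by time~$\tau_\ell$.
If~$\mu_\ell$ gives colour~$c$ to a vertex~$u$, then~$G_{\ell+1}$ contains a child~$v$ of~$\{u\}$ with $\alpha(v)=c$, and~$v$ must have moved earlier.
Hence
\[
\tau_0>\tau_1>\tau_2>\cdots.
\]
We only consider times up to~$\tau_0$, so the anchors keep their colours.
We put $X_0=\{\tau_4,\tau_8,\tau_{12},\ldots\}$.

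\section{Describing Vertices by Words}\label{s-words}

Let~$X$ be an infinite subset of~$X_0$.
An {\em $m$-schedule} in~$X$ is a sequence of intervals of times $[x_1,y_1],\ldots,[x_m,y_m]$ whose ends belong to~$X$ and satisfy $x_1<y_1<\cdots<x_m<y_m$.
A vertex {\em has colour~$c$ on} an interval if it has colour~$c$ at every time in that interval.
We consider two kinds of behaviour.

\begin{itemize}
\item
A word $c_1\cdots c_m$ over~$[k]$ is {\em realized on~$X$} if, for every $m$-schedule $I_1,\ldots,I_m$ in~$X$, some vertex has colour~$c_j$ on~$I_j$ for all~$j$.

\smallskip
\item
A {\em strike} is a triple $(p,h,n)$, where~$p$ and~$h$ are distinct colours and $n\geq 1$.
It is {\em realized on~$X$} if, for every $(n+1)$-schedule $I_0,\ldots,I_n$ in~$X$, there is a vertex~$v$ with $\alpha(v)=p$ that satisfies the following.
It has colour~$p$ on every~$I_j$; it moves between~$I_{j-1}$ and~$I_j$ for every $j\in[n]$; and its first move in each of these gaps gives it colour~$h$.
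\end{itemize}

Anything realized on~$X$ is realized on every infinite subset of~$X$.
If a word is realized on~$X$, then so is any word obtained from it by repeating letters, as we may merge consecutive intervals.

The {\em $q$-spaced subset} of~$X$ is obtained by keeping every $(q+1)$th element, counting from the latest.
So~$X$ has~$q$ elements between any two consecutive elements of this subset, $q$ elements after all of them, and infinitely many before any given one.
Suppose that a word of length~$m$ is realized on~$X$.
Then each of its subwords, obtained by deleting letters, is realized on the $2m$-spaced subset, since there is room to insert the missing intervals.

A word is {\em reduced} if its consecutive letters are distinct.
A realized reduced word has length at most $M+1$, and a realized strike has $n\leq M$.
Thus we can choose an infinite set $X\subseteq X_0$ on which the number of realized reduced words and strikes is maximum.
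We fix this set~$X$ and call a word or a strike {\em realizable} if it is realized on~$X$.
The choice of~$X$ and the remarks above give the following.

\begin{lemma}\label{l-closed}
A word or strike that is realized on an infinite subset of~$X$ is realizable.
Every word obtained from a realizable word by deleting or repeating letters is realizable.
\end{lemma}

\noindent
The anchors show that every word of length~$1$ is realizable.

\begin{lemma}\label{l-ramsey}
Suppose that a vertex $v(I_1,\ldots,I_m)$ is assigned to every $m$-schedule in~$X$.
Then there exist an infinite set $X'\subseteq X$, a word $c_1\cdots c_m$ and, for every interval~$J$ with ends in~$X'$, an interval $J^+\supseteq J$, such that the following holds.
For every $m$-schedule $J_1,\ldots,J_m$ in~$X'$, the intervals $J_1^+,\ldots,J_m^+$ form a schedule in~$X$, and $v(J_1^+,\ldots,J_m^+)$ has colour~$c_j$ on~$J_j$ for all~$j$.
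In particular, $c_1\cdots c_m$ is realizable.
\end{lemma}

\begin{proof}
Fix $j\in[m]$.
Read a set of $2m+2$ elements of~$X$ as an $m$-schedule together with two times $x<y$ strictly inside its $j$th interval.
Label the set~$\bot$ if the vertex assigned to the schedule moves between~$x$ and~$y$.
Otherwise label it with the colour of this vertex on $[x,y]$.
Applying Ramsey's Theorem once for each~$j$, we find an infinite set $X^*\subseteq X$ on which the $j$th labelling has a constant value~$c_j$ for every~$j$.

We have $c_j\neq\bot$.
Indeed, otherwise the vertex assigned to a schedule in~$X^*$ with $M+2$ elements of~$X^*$ strictly inside its $j$th interval would move more than~$M$ times.

Let~$X'$ be the $2$-spaced subset of~$X^*$.
Obtain~$J^+$ from~$J$ by replacing its left end with the previous element of~$X^*$ and its right end with the next element of~$X^*$.
These choices have the required property, and the word is realizable by Lemma~\ref{l-closed}.\qed
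\end{proof}

Our main way of producing realizable words is a token game.
A {\em game} on a set $L\subseteq[k]$ has $|L|-a$ tokens and a finite sequence of {\em positions}.
In each position the tokens occupy distinct colours of~$L$, and the~$a$ unoccupied colours of~$L$ are the {\em holes}.
Any number of tokens may be relocated from one position to the next.
The game is {\em legal} if, for each token, the colours that it occupies in the successive positions form a realizable word.

\begin{lemma}\label{l-game}
For every legal game with~$m$ positions, there is a realizable word $c_1\cdots c_m$ such that each~$c_j$ is a hole of the $j$th position.
\end{lemma}

\begin{proof}
Given an $m$-schedule in~$X$, choose for each token a vertex that follows the word of that token on the schedule.
Let~$P$ consist of these vertices and the anchors~$z_c$ with $c\notin L$.
Then $|P|\leq(|L|-a)+(k-|L|)=d$, so we can assign a child of~$P$ to the schedule.
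Throughout the $j$th interval, this child can only use holes of the $j$th position.
Now apply Lemma~\ref{l-ramsey}.\qed
\end{proof}

Let~$D$ be the digraph on~$[k]$ that has an arc $s\to t$ whenever $s\neq t$ and the word~$st$ is realizable.
An arc represents a lasting change of colour whose timing we can choose.

\begin{lemma}\label{l-reverse}
If $u_1\to v_1,\ldots,u_a\to v_a$ are pairwise vertex-disjoint arcs of~$D$, then~$D$ has an arc $v_i\to u_j$ for some~$i$ and~$j$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l-game} to the game on these~$2a$ colours that has two positions, in which the $i$th token goes from~$u_i$ to~$v_i$.\qed
\end{proof}

\section{Lasting Changes of Colour}\label{s-lasting}

So far it is conceivable that~$D$ has no arcs, because every vertex that moves might soon return to its initial colour.
We show that this would force strikes of unbounded length.

\begin{lemma}\label{l-arc}
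Every set~$C$ of~$2a^2$ colours contains both ends of an arc of~$D$.
\end{lemma}

\begin{proof}
Suppose not.
By Lemma~\ref{l-closed}, every realizable word over~$C$ is then constant.

\clm{\label{cl-base}If~$R$ and~$H$ are disjoint subsets of~$C$ of size $a-1$, then $(p,h,1)$ is realizable for some $p\in R$ and $h\in H$.}
Let $I_0,I_1$ be a schedule in~$X$ and let~$\tau_\ell$ be the left end of~$I_1$.
The right end of~$I_0$ is at most~$\tau_{\ell+4}$.
Suppose that the move~$\mu_\ell$ changes the colour of~$u_0$ from $c_{-1}=\alpha(u_0)$ to~$c_0$.

For $i=1,\ldots,4$ we define a vertex~$u_i$ of~$G_{\ell+i}$ and a colour~$c_i$.
Choose a set~$S_i$ of $a-1$ colours that avoids~$c_{i-2}$ and~$c_{i-1}$.
Let~$u_i$, with $\alpha(u_i)=c_{i-1}$, be a child of the set consisting of~$u_{i-1}$ and the $d-1$ anchors whose colours lie outside $S_i\cup\{c_{i-2},c_{i-1}\}$.
The first move of~$u_{i-1}$ changes its colour from~$c_{i-2}$ to~$c_{i-1}$, so~$u_i$ must move before this happens.
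Hence the first move of~$u_i$ gives it a colour $c_i\in S_i$.

We choose~$S_1$ disjoint from~$R$, we choose $S_2\subseteq C\setminus(R\cup H)$, and we take $S_3=R$ and $S_4=H$.
This is possible as $2a^2\geq 3(a-1)+2$.
Then $\alpha(u_4)=c_3\in R$.
The first move of~$u_4$ lies between~$\tau_{\ell+4}$ and~$\tau_\ell$, and so between~$I_0$ and~$I_1$, and it gives~$u_4$ a colour in~$H$.
Moreover, $u_4$ only uses colours in $H\cup\{c_2,c_3\}\subseteq C$.

Assign~$u_4$ to the schedule and apply Lemma~\ref{l-ramsey}.
The resulting word is over~$C$, so it is~$pp$ for some $p\in R$.
Thus, for every $2$-schedule in~$X'$, there is a vertex~$v$ with $\alpha(v)=p$ that has colour~$p$ on both intervals and whose first move lies between them and gives it a colour in~$H$.
By Ramsey's Theorem, we can make this colour the same colour~$h$ for all schedules in an infinite subset of~$X'$.
This proves Claim~\ref{cl-base}.

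\clm{\label{cl-step}Let $h,p_1,\ldots,p_a$ be distinct colours in~$C$ such that every $(p_i,h,n)$ is realizable.
If $S\subseteq C\setminus\{h,p_1,\ldots,p_a\}$ has size $a-1$, then $(h,h',n+1)$ is realizable for some $h'\in S$.}
Let $I_{-1},I_0,\ldots,I_{an}$ be a schedule in~$X$.
For $j\in[an]$, we refer to the gap between~$I_{j-1}$ and~$I_j$ as gap~$j$.
For each $i\in[a]$, form an $(n+1)$-schedule by discarding~$I_{-1}$, merging $I_0,\ldots,I_{(i-1)n}$ into one interval and merging $I_{in},\ldots,I_{an}$ into one interval.
Let~$v_i$ be a vertex that performs the strike $(p_i,h,n)$ on this schedule.
Each~$v_i$ has colour~$p_i$ on all of $I_0,\ldots,I_{an}$.
In each gap exactly one of $v_1,\ldots,v_a$ moves, and its first move in that gap gives it colour~$h$.

Let $L=S\cup\{h,p_1,\ldots,p_a\}$, so $|L|=2a$.
Let~$v$, with $\alpha(v)=h$, be a child of the set consisting of $v_1,\ldots,v_a$ and the $d-a$ anchors whose colours lie outside~$L$.
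Such a child exists because $\alpha(v_i)=p_i$.
We make all these choices independently of~$I_{-1}$ and assign~$v$ to the schedule.

Apply Lemma~\ref{l-ramsey}.
The resulting word is over $L\subseteq C$, so it is constant.
To identify its letter, fix the last $an+1$ intervals of a schedule in~$X'$.
This fixes~$v$, and we may take the first interval so early that~$v$ has not yet moved.
Hence the letter is~$h$.

Now let $J_{-1},\ldots,J_{an}$ be any schedule in~$X'$.
Let $v,v_1,\ldots,v_a$ be the vertices chosen for $J_{-1}^+,\ldots,J_{an}^+$, and let $j\in[an]$.
The vertex~$v$ has colour~$h$ on~$J_{j-1}$.
The first move of any of $v_1,\ldots,v_a$ after~$J_{j-1}$ comes before~$J_j$ and gives one of them colour~$h$.
So~$v$ moves between~$J_{j-1}$ and~$J_j$, and it first does so while every~$v_i$ has colour~$p_i$.
This move gives~$v$ a colour $h_j\in S$.

By Ramsey's Theorem, the sequence $h_1,\ldots,h_{an}$ is the same for all schedules in some infinite set $X''\subseteq X'$.
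As $|S|=a-1$, some colour~$h'$ occurs as~$h_j$ for $n+1$ indices~$j$.
Keep the intervals~$J_{j-1}$ for these indices, together with~$J_{an}$.
On the kept intervals, $v$ performs the strike $(h,h',n+1)$.
Every $(n+2)$-schedule in the $2(an+2)$-spaced subset of~$X''$ consists of the kept intervals of some schedule in~$X''$.
By Lemma~\ref{l-closed}, this proves Claim~\ref{cl-step}.

\medskip
Say that $h\in C$ is {\em $n$-rich} if $(p,h,n)$ is realizable for at least~$a$ colours $p\in C$.
We show by induction that at least~$a$ colours are $n$-rich for every $n\geq 1$.

Take disjoint subsets $R_1,\ldots,R_a$ of~$C$ of size $a-1$.
By Claim~\ref{cl-base}, for each~$i$, all but at most $a-2$ colours $h\in C\setminus R_i$ have some $p\in R_i$ for which $(p,h,1)$ is realizable.
So at least $2a^2-a(a-1)-a(a-2)\geq a$ colours are $1$-rich.

Now let $h_1,\ldots,h_a$ be distinct $n$-rich colours.
By Claim~\ref{cl-step}, for each~$i$, the strike $(h_i,h',n+1)$ is realizable for all but at most $(a+1)+(a-2)=2a-1$ colours $h'\in C$.
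So at least $2a^2-a(2a-1)=a$ colours are $(n+1)$-rich.

As no strike with $n>M$ is realizable, we have a contradiction.\qed
\end{proof}

\section{Linking Colours by Paths}\label{s-routing}

Lemma~\ref{l-arc} says that~$D$ is fairly dense, and Lemma~\ref{l-reverse} says that its arcs cannot all point the same way across a large cut.
Together they give a large set of colours that can be linked in any prescribed manner.

\begin{lemma}\label{l-link}
There is a set~$Z$ of at least~$200a^6$ colours with the following property.
Let $F\subseteq Z$ with $|F|\leq 5a^3$, and let $(s_1,t_1),\ldots,(s_r,t_r)$ be pairs of distinct colours in~$F$, where $r\leq 3a^3$.
Then~$D$ has directed paths from~$s_i$ to~$t_i$, for $i\in[r]$, whose interiors are pairwise disjoint and avoid~$F$.
\end{lemma}

\begin{proof}
Let $b=\lfloor k/(9a^3)\rfloor$ and $q=a(b+1)$.
Since $k\geq 2000a^9$, we have
\[
4q\leq\frac{k}{2a^2}-1\qquad\text{and}\qquad b-a+1\geq\frac{k}{10a^3}\geq 200a^6.
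\]
By Lemma~\ref{l-arc} and Tur\'an's Theorem, the underlying simple graph of~$D$ has average degree at least $k/(2a^2)-1$.
By Mader's theorem, $D$ has an induced subdigraph~$D_0$ whose underlying graph is $q$-connected.

\clm{\label{cl-degree}Fewer than~$a$ vertices of~$D_0$ have out-degree less than~$b$ in~$D_0$, and the same holds for in-degree.}
Suppose that $v_1,\ldots,v_a$ have out-degree less than~$b$.
The set~$B$ consisting of these vertices and their out-neighbours in~$D_0$ has size at most~$ab$.
Each~$v_i$ has at least $q=ab+a$ neighbours in~$D_0$.
So we can choose distinct vertices $u_1,\ldots,u_a$ of $D_0-B$ such that~$u_i$ is adjacent to~$v_i$, and then $u_i\to v_i$ is an arc.
Lemma~\ref{l-reverse} gives an arc $v_i\to u_j$, contrary to $u_j\notin B$.
Reversing all arcs in this argument proves the statement for in-degree, and with it Claim~\ref{cl-degree}.

\medskip
Let~$Z$ be the set of vertices whose in-degree and out-degree in~$D_0$ are both at least~$b$.
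Then $|Z|\geq q+1-2(a-1)\geq b\geq 200a^6$.

\clm{\label{cl-paths}If $s,t\in Z$ are distinct and $s\to t$ is not an arc, then~$D_0$ has $b-a+1$ internally disjoint directed paths from~$s$ to~$t$.}
Otherwise, by Menger's Theorem, there is a set~$Q$ of at most $b-a$ vertices other than~$s$ and~$t$ such that $D_0-Q$ has no directed path from~$s$ to~$t$.
Let~$A$ be the set of vertices reachable from~$s$ in $D_0-Q$, and let $B=V(D_0)\setminus(A\cup Q)$.
There is no arc from~$A$ to~$B$.
The set~$A$ contains the out-neighbours of~$s$ in $D_0-Q$, and~$B$ contains the in-neighbours of~$t$ in $D_0-Q$.
So both sets have size at least~$a$.

If fewer than~$a$ vertices covered all arcs from~$B$ to~$A$, then deleting them together with~$Q$ would disconnect the underlying graph of~$D_0$.
This is impossible as $b\leq q$.
By K\H{o}nig's Theorem there are therefore~$a$ vertex-disjoint arcs from~$B$ to~$A$.
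Lemma~\ref{l-reverse} then gives an arc from~$A$ to~$B$.
This contradiction proves Claim~\ref{cl-paths}.

\medskip
Call a path {\em short} if it has at most~$20a^3$ interior vertices.
Claim~\ref{cl-paths} provides at least $k/(10a^3)$ paths, and fewer than $k/(20a^3)$ of them can fail to be short.
So at least $k/(20a^3)\geq 100a^6$ of them are short.
We now choose short paths for the given pairs one at a time, using the arc $s_i\to t_i$ if it exists.
At each step the interior must avoid at most $5a^3+3a^3\cdot 20a^3<100a^6$ colours, so a suitable path exists.\qed
\end{proof}

We use directed paths in games as follows.
To {\em load} a directed path of~$D$ is to place a token on each of its vertices except the last.
To {\em shift} the loaded path is to advance each of these tokens along one arc, so that they occupy every vertex of the path except the first.
If the path is shifted once during a game, then the word of each of its tokens is realizable, by Lemma~\ref{l-closed}.

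\section{Amplifying Oscillations}\label{s-amplify}

Let~$Z$ be as in Lemma~\ref{l-link}.
For distinct $y,c\in Z$, let $w(y,c)$ be the largest $n\geq 1$ with the following property:
for every $F\subseteq Z$ with $|F|\leq 5a^3$, there are distinct colours $s,t\in Z\setminus F$ such that the word
\[
s\,(yc)^n\,t
\]
is realizable.
If no~$n$ has this property, we set $w(y,c)=0$.
Note that $w(y,c)\leq M$.

The colours~$s$ and~$t$ let an oscillating vertex wait out of the way before and after its turn.
This will allow several such vertices to take turns on the same pair of colours.

\begin{lemma}\label{l-pigeon}
Let $E\subseteq Z$ with $|E|\leq 2a$.
Let~$\mathcal P$ be a set of at most~$a^2$ triples $(y,c,n)$, where $y,c\in E$ are distinct and $n\geq 1$.
Suppose that, for all disjoint sets $S,T\subseteq Z\setminus E$ of size~$a$, there are $s\in S$, $t\in T$ and $(y,c,n)\in\mathcal P$ such that $s(yc)^nt$ is realizable.
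Then $w(y,c)\geq n$ for some $(y,c,n)\in\mathcal P$.
\end{lemma}

\begin{proof}
Otherwise each triple has a set~$F$ of size at most~$5a^3$ for which the defining property fails.
As $|Z|\geq 5a^5+4a$, we can choose~$S$ and~$T$ outside~$E$ and outside all these sets, which contradicts the hypothesis.\qed
\end{proof}

\begin{lemma}\label{l-start}
If $Y,C\subseteq Z$ are disjoint sets of size~$a$, then $w(y,c)\geq 1$ for some $y\in Y$ and $c\in C$.
\end{lemma}

\begin{proof}
Let $Y=\{y_1,\ldots,y_a\}$ and $C=\{c_1,\ldots,c_a\}$.
Let $S=\{s_1,\ldots,s_a\}$ and $T=\{t_1,\ldots,t_a\}$ be disjoint subsets of $Z\setminus(Y\cup C)$.
Use Lemma~\ref{l-link} with $F=Y\cup C\cup S\cup T$ to find, for each~$i$, paths from~$y_i$ to~$s_i$, from~$c_i$ to~$y_i$ and from~$t_i$ to~$c_i$.
Let~$L$ be the union of their vertex sets, and load all the paths.
The holes are now the colours of~$S$.

Shift the paths that start in~$Y$, then those that start in~$C$, and then those that start in~$T$.
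This is a legal game whose successive sets of holes are $S$, $Y$, $C$ and~$T$.
The result follows from Lemmas~\ref{l-game} and~\ref{l-pigeon}.\qed
\end{proof}

The next lemma is the core of the proof.
A common neighbour of oscillating vertices may shelter in any of~$a$ holes, and the corresponding pairs of colours may have very different values of~$w$.
We therefore disturb all~$a$ holes over the same period, each at a rate proportional to its own value.

\begin{lemma}\label{l-amplify}
Let $c_1,\ldots,c_a,y_1,\ldots,y_a$ be distinct colours in~$Z$ such that $n_i=w(y_i,c_i)\geq 1$ for all~$i$.
Then $w(u,c_i)>n_i$ for some $i\in[a]$ and some $u\in\{y_i\}\cup\{c_j\mid j\neq i\}$.
\end{lemma}

\begin{proof}
Let $C=\{c_1,\ldots,c_a\}$, $Y=\{y_1,\ldots,y_a\}$ and $K=2a^2$.
For $i\in[a]$, let $H_i=(C\setminus\{c_i\})\cup\{y_i\}$.
Let $S=\{s_1,\ldots,s_a\}$ and $T=\{t_1,\ldots,t_a\}$ be disjoint subsets of $Z\setminus(C\cup Y)$.
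By Lemma~\ref{l-pigeon}, it suffices to show that $s(uc_i)^{n_i+1}t$ is realizable for some $s\in S$, $t\in T$, $i\in[a]$ and $u\in H_i$.

\medskip
\noindent
{\bf The Tokens.}
For $i\in[a]$ and $j\in[K]$ in turn, choose distinct colours $s_{i,j},t_{i,j}\in Z$, different from all colours named so far, such that
\begin{equation}\label{e-osc}
s_{i,j}\,(y_ic_i)^{n_i}\,t_{i,j}
\end{equation}
is realizable.
This is possible because the set~$F$ of all named colours has size $4a+2aK\leq 5a^3$.
By Lemma~\ref{l-link}, there are directed paths with disjoint interiors that avoid~$F$ as follows, for each $i\in[a]$:
\begin{itemize}
\item an {\em opening} path from~$c_i$ to~$s_i$;
\item a {\em closing} path from~$t_i$ to~$c_i$;
\item for each $j<K$, a {\em relay} path from~$t_{i,j}$ to~$s_{i,j+1}$.
\end{itemize}
There are $2a^3+a\leq 3a^3$ paths in total, as the lemma requires.
Let~$L$ consist of~$Y$ and the vertices of these paths.

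Load all the paths.
Add a token~$O_{i,1}$ on~$y_i$ for each~$i$, and a token~$O_{i,j}$ on~$s_{i,j}$ for each~$i$ and each $j\in\{2,\ldots,K\}$.
The tokens now occupy each colour of $L\setminus S$ exactly once.
This is the first position.

\medskip
\noindent
{\bf The Game.}
We begin by shifting the opening paths.
In the resulting position the set of holes is~$C$, and each~$y_i$ is occupied by a token~$O_{i,j}$.
We call such a position a {\em home position}.

An {\em $i$-excursion} leads from a home position to another home position in two steps.
In the first step the token~$O_{i,j}$ that occupies~$y_i$ goes to~$c_i$, so the set of holes becomes~$H_i$.
In the second step~$O_{i,j}$ returns to~$y_i$, unless this is its $n_i$th excursion.
In that case~$O_{i,j}$ goes to~$t_{i,j}$, the relay path from~$t_{i,j}$ to~$s_{i,j+1}$ is shifted, and~$O_{i,j+1}$ goes from~$s_{i,j+1}$ to~$y_i$, all in the same step.

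For each~$i$ we perform $Kn_i-1$ $i$-excursions.
So~$O_{i,K}$ makes only $n_i-1$ excursions and needs no relay path.
We give the $e$th $i$-excursion the {\em label} $e/(Kn_i)$, and we perform all excursions in order of their labels, breaking ties arbitrarily.
Finally we shift the closing paths, after which the set of holes is~$T$.

Each path is shifted once.
The word of~$O_{i,j}$ arises from~\eqref{e-osc} by deleting and repeating letters.
Hence the game is legal.
By Lemma~\ref{l-game}, there is a realizable word~$\omega$ whose letter at each position is a hole of that position.
Its first letter is some $s\in S$ and its last letter is some $t\in T$.

\medskip
\noindent
{\bf Counting.}
The {\em weight} of a home position is the label of the next excursion minus the label of the previous one, where we use~$0$ and~$1$ as labels at the two ends.
The weights sum to~$1$, and the letter of~$\omega$ at every home position is in~$C$.
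So for some~$i$ the home positions with letter~$c_i$ have total weight at least~$1/a$.

The $i$-excursions divide the home positions into~$Kn_i$ runs, each of weight exactly $1/(Kn_i)$.
Therefore at least $Kn_i/a=2an_i$ runs contain a home position with letter~$c_i$.
Select one such position from each of~$2an_i$ runs.
Between any two consecutive selected positions lies the middle position of an $i$-excursion, where the letter of~$\omega$ belongs to~$H_i$.

This gives $2an_i-1>an_i$ letters from~$H_i$, each followed by a selected letter~$c_i$ before the next of them occurs.
As $|H_i|=a$, some $u\in H_i$ appears at least $n_i+1$ times among them.
Thus $s(uc_i)^{n_i+1}t$ is a subword of~$\omega$, and it is realizable by Lemma~\ref{l-closed}.\qed
\end{proof}

\subsection{The Proof of Theorem~\ref{t-anchor}}

It remains to choose pairs of colours for which the conclusion of Lemma~\ref{l-amplify} is impossible.

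Let~$Z'$ be the set of colours $c\in Z$ such that $w(y,c)\geq 1$ for at least~$a$ colours~$y$.
Take disjoint sets $Y_1,\ldots,Y_a\subseteq Z$ of size~$a$.
By Lemma~\ref{l-start}, for each~$j$, at most $a-1$ colours $c\in Z\setminus Y_j$ satisfy $w(y,c)=0$ for all $y\in Y_j$.
Hence
\[
|Z'|\geq|Z|-a^2-a(a-1)\geq a(2a+1).
\]

For $c\in Z'$, let~$B(c)$ consist of~$a$ colours $y\in Z\setminus\{c\}$ with the largest values of $w(y,c)$, with ties broken arbitrarily.
Consider the graph on~$Z'$ in which~$c$ and~$c'$ are adjacent if $c'\in B(c)$ or $c\in B(c')$.
It has average degree at most~$2a$, so by Tur\'an's Theorem it has an independent set $\{c_1,\ldots,c_a\}$.
Choose distinct colours $y_i\in B(c_i)$ for $i\in[a]$, which is possible as $|B(c_i)|=a$.
No~$y_i$ is one of the~$c_j$, and $w(y_i,c_i)\geq 1$ for all~$i$.

For $j\neq i$ we have $c_j\notin B(c_i)$, and so $w(c_j,c_i)\leq w(y_i,c_i)$.
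Therefore $w(u,c_i)\leq w(y_i,c_i)$ for every~$i$ and every $u\in\{y_i\}\cup\{c_j\mid j\neq i\}$.
This contradicts Lemma~\ref{l-amplify} and completes the proofs of Theorems~\ref{t-anchor} and~\ref{t-main}.\qed

\section{Future Work}\label{s-future}

We close with three problems.
We did not try to optimize the exponent in Corollary~\ref{c-threshold}, and it would be interesting to know whether Theorem~\ref{t-bp} already gives the correct order of magnitude.

\begin{open}
Is there an $\varepsilon>0$ such that $\rho(d,\lceil(1+\varepsilon)d\rceil)=\infty$ for all sufficiently large~$d$?
\end{open}

Our proof uses compactness and Ramsey's Theorem, and we have not extracted a rate of growth from it.

\begin{open}
For fixed large~$d$ and $k=d+3$, how many moves per vertex can be necessary in a $d$-degenerate graph on~$n$ vertices?
\end{open}

Finally, a step from Theorem~\ref{t-main} towards Conjecture~\ref{c-linear} is to allow randomness.
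Our argument selects the neighbours of a vertex after seeing how they behave, so it gives no useful bound on expected values.
A positive answer to the following question would imply the conjecture for $k=d+3$.

\begin{open}
Can any two $(d+3)$-colourings of a $d$-degenerate graph be joined by a random recolouring sequence in which the expected number of moves of each vertex is bounded by a function of~$d$?
\end{open}

\end{document}
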